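\documentclass[11pt]{amsproc}
\title{Sigma, Shifted Primes, and Factorials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm,microtype,geometry}
\usepackage[utf8]{inputenc}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand\Aa{\mathcal{A}}
\newcommand\Ee{\mathcal{E}}
\newcommand\Pp{\mathcal{P}}
\newcommand\Q{\mathbb{Q}}

\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{abstract}
Let $\sigma$ be the sum-of-divisors function. Erd\H{o}s expected the equation $\sigma(n)=k!$ to be solvable for every $k\ne2$, and Ford, Luca, and Pomerance asked whether it is at least solvable for infinitely many $k$. We show that it is solvable for all sufficiently large $k$. Indeed, it has $(k!)^{1-o(1)}$ squarefree solutions, and so does $\phi(n)=k!$, where $\phi$ is Euler's function. The proof is a descent from $k!$ to $\lfloor k/2\rfloor!$, finished by an absorption argument. It uses two recent results: estimates of Hughes for shifted primes, and the Riemann hypothesis for Dirichlet $L$-functions.
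\end{abstract}

\maketitle

\section{Introduction}
The \emph{sum-of-divisors function} $\sigma$ and Euler's function $\phi$ are given by
\[ \sigma(n)=\prod_{p^e\parallel n}(1+p+\dots+p^e),\qquad \phi(n)=\prod_{p^e\parallel n}p^{e-1}(p-1). \]
Every factorial is a value of $\phi$, since $n=k!\prod_{p\le k}\frac{p}{p-1}$ is an integer with $\phi(n)=k!$. This paper concerns the same question for $\sigma$. Write $A(N)$ and $B(N)$ for the numbers of solutions to $\phi(n)=N$ and $\sigma(n)=N$. Although $B(2!)=0$, computation gives $B(10!)=1195$ and $B(20!)=2801857644$, and the tabulated values continue to grow (see \cite{alekseyev,oeis}).

It is easy to guess why. There should be a great many primes $p$ for which $p+1$ divides $k!$, and hence far more products of such numbers $p+1$ dividing $k!$ than there are divisors of $k!$. The trouble lies in hitting $k!$ exactly. With $\phi$, a leftover power of a prime $q\mid n$ is taken up by raising the exponent of $q$ in $n$, and $\sigma$ offers no such device. Each prime just below $k$ has to be fitted into some $\sigma(p^e)$ having no prime factor above $k$, so that results about almost all moduli do not suffice. And if $k!$ and $(k-1)!$ are both products of numbers $p+1$, then $k$ lies in the group that these numbers generate. To prove that this group contains every integer, one has to overcome the parity problem of sieve theory. (Elliott \cite{elliott} showed that its index in the positive rationals is at most $3$.)

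Guy \cite[\S B38]{guy} records the opinion of Erd\H{o}s that $\sigma(n)=k!$ is probably solvable whenever $k\ne2$. This would show that $\phi$ and $\sigma$ have infinitely many common values, which Ford, Luca, and Pomerance \cite{FLP} proved in another way. They left the factorial question open, asking whether $B(k!)\ge1$ for every $k\ne2$, or at least for infinitely many $k$ \cite[\S5, Problem 4]{FLP}. As far as we know, even the weaker statement has remained unproved. Our main result is the following.

\begin{thm}\label{thm:main}
For every sufficiently large integer $k$, there is a squarefree integer $n$ with $\sigma(n)=k!$. The same is true with $\phi$ in place of $\sigma$.
\end{thm}

The construction is flexible enough to determine the number of solutions, up to a factor $(k!)^{o(1)}$.

\begin{thm}\label{thm:count}
Fix $\epsilon>0$. For every sufficiently large integer $k$, each of the equations $\sigma(n)=k!$ and $\phi(n)=k!$ has more than $(k!)^{1-\epsilon}$ squarefree solutions.
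\end{thm}

Since $B(N)\le N$ and $A(N)\ll N\log\log N$, we obtain:

\begin{cor}\label{cor:popular}
As $k\to\infty$, we have $\log A(k!)\sim\log B(k!)\sim\log k!$.
\end{cor}

Erd\H{o}s \cite{erdos35} proved that $A(N)>N^c$ infinitely often, for some $c>0$. His conjecture that every $c<1$ is admissible was recently established by OpenAI \cite{openai}, and Li and Zhuang \cite{LZ} carried the underlying result on shifted primes over to $p+1$. These arguments locate $N$ by the pigeonhole principle. It is shown in \cite{FLP} that for some small $c>0$, both $A(N)$ and $B(N)$ exceed $N^c$ for infinitely many $N$, and that $A(k!)\ge(k!)^c$. Corollary \ref{cor:popular} gives these two results with any $c<1$ (the second for large $k$), along one explicit sequence.

Besides standard tools, we use two results from late 2026. One is a pair of estimates of Hughes \cite{hughes}, stated below as Proposition \ref{prop:hughes}; his method builds on work of OpenAI and of L\"u, Wang, and Wu \cite{LWW}. The other is the Riemann hypothesis for Dirichlet $L$-functions, due to Alp\"oge \cite{alpoge}, of which Liu \cite{liu} has given a written proof. It enters only through Lemma \ref{lem:every}. Both results come with Lean formalizations (Hughes's taking a few published estimates as hypotheses), but at present both are preprints. A reader who prefers to regard them as hypotheses should read our theorems accordingly. The constants in \cite{hughes} are ineffective, and we obtain no numerical value for the threshold in Theorem \ref{thm:main}.

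We prove Theorem \ref{thm:main} in \S\ref{sec:main}. The integers in $(k/2,k]$ are grouped into blocks, and each block is completed to a shifted prime by a small factor borrowed from $\lfloor k/2\rfloor!$. Repeating this leaves a bounded number, which is taken up by primes set aside at the start. This plan follows the absorption method of combinatorics \cite{RRS}, in its iterative form \cite{BGKLMO}. Theorem \ref{thm:count} is proved in \S\ref{sec:count}, and \S\ref{sec:other} describes a problem that the method does not reach.

\subsection*{Notation}
The letters $\ell$, $p$, $q$, with or without decorations, denote primes. We write $v_q(n)$ for the exponent of $q$ in $n$, $\Lambda$ for the von Mangoldt function, and $\tau_r(n)$ for the number of ordered factorizations of $n$ into $r$ factors. We fix $\nu\in\{1,-1\}$, and for a finite set $S$ of primes we put
\[ \Pi(S)=\prod_{p\in S}(p+\nu). \]
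If $n$ is the product of the primes in $S$, then $\Pi(S)$ is $\sigma(n)$ when $\nu=1$ and $\phi(n)$ when $\nu=-1$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For large $x$, put $L=\log x$ and $w=\exp((\log L)^2)$. Call an integer \emph{rough} if it has no prime factor up to $w$. Let $\Lambda_w(n)=\prod_{\ell\le w}(1-1/\ell)^{-1}$ if $n$ is rough, and $\Lambda_w(n)=0$ otherwise. Put
\[ y_i=16^{i-1}L^{1/10},\qquad \Pp_i=\{q: \mathrm{e}^{y_i}<q\le \mathrm{e}^{2y_i}\}\qquad(i=1,2,\dots). \]
By Mertens' theorem, $\sum_{q\in\Pp_i}1/q=\log2+o(1)$. For a set $\Ee$ of primes, let $\Aa_K(\Ee)$ be the set of products $q_1\cdots q_K$ with $q_i\in\Pp_i\setminus\Ee$ for each $i$.

\begin{prop}[Hughes]\label{prop:hughes}
The following hold for large $x$.
\begin{enumerate}
\item For each $\alpha>0$ there is an integer $K=K(\alpha)\ge2$ such that, uniformly in $\Ee$,
\[ \sum_{h\ge1}\Bigg|\sum_{\substack{a\in\Aa_K(\Ee)\\ x<ah-\nu\le2x}}\big(\Lambda(ah-\nu)-\Lambda_w(ah-\nu)\big)\Bigg|\ll_\alpha\frac{x}{L^{\alpha}}. \]
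\item Uniformly for multiplicative functions $f$ with $|f|\le1$,
\[ \sum_{p\le x}f(p+\nu)\log p=\sum_{2\le n\le x}\Lambda_w(n)f(n+\nu)+O(x/L^{1/3}). \]
\end{enumerate}
\end{prop}
\begin{proof}
Part (i) is \cite[Theorem 12]{hughes} with $c=2$, $\vartheta=1/4$, $\kappa=1/10$, with $T$ the first $K$ bands, and with $\xi$ the indicator function of the primes outside $\Ee$. (We may assume $K\ge2$, since the estimate for $K$ and $\alpha+1$ implies that for $K+1$ and $\alpha$, on moving $q_{K+1}$ into $h$.) Part (ii) is \cite[Theorem 3]{hughes} with $\mathfrak{a}=1$ and $\eta=1/6$.
\end{proof}

We first deduce that almost every even number can be completed to a shifted prime by a small multiplier, even when many primes are forbidden. Call a set $\Ee$ of primes \emph{thin} if
\[ \sum_{q\in\Ee,\ Y<q\le Y^2}\frac1q\le\frac1{100}\qquad\text{for all }Y>1. \]
Call a positive integer \emph{lacunary} if it is odd and squarefree, and no interval $(Y,Y^2]$ contains two of its prime factors. It will matter that the notion of a thin set does not depend on the exponent $\alpha$ in the next lemma.

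\begin{lem}\label{lem:almostall}
Fix $\alpha>0$. Let $H$ be sufficiently large in terms of $\alpha$, and let $\Ee$ be any thin set. For all but at most $H/(\log H)^\alpha$ even integers $h\in(H,2H]$, there is a lacunary $a\le\exp((\log H)^{1/5})$, with no prime factor in $\Ee$, for which $ah-\nu$ is prime.
\end{lem}
\begin{proof}
Take $K=K(\alpha+2)$ and $x=H\exp\big(\frac32\cdot16^{K-1}(\log H)^{1/10}\big)$, so that $L\sim\log H$. Every member of $\Aa_K(\Ee)$ is lacunary and at most $\exp((\log H)^{1/5})$. We claim that for every even $h\in(H,2H]$,
\begin{equation}\label{eq:model}
\sum_{\substack{a\in\Aa_K(\Ee)\\ x<ah-\nu\le2x}}\Lambda_w(ah-\nu)\ge\frac{x}{HL}.
\end{equation}

Let $u$ be rough, and let $d$ be a product of distinct primes up to $w$. The condition $d\mid huq-\nu$ is impossible if $\gcd(d,h)>1$, and otherwise it places $q$ in one reduced class modulo $d$. So the fundamental lemma of the sieve and the Bombieri--Vinogradov theorem \cite[Lemma 6.3 and Theorem 17.1]{IK} give
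\begin{equation}\label{eq:sieve}
\sum_{Y<q\le2Y}\Lambda_w(huq-\nu)=(1+o(1))\,\mathfrak{S}\,\frac{Y}{\log Y},
\end{equation}
uniformly in $h$, $u$, and $Y\ge\frac12\mathrm{e}^{y_1}$. Here
\[ \mathfrak{S}=\prod_{\ell\le w,\ \ell\mid h}\frac{\ell}{\ell-1}\prod_{\ell\le w,\ \ell\nmid h}\left(1-\frac1{(\ell-1)^2}\right), \]
and $\mathfrak{S}>1$ because $h$ is even. Note that the primes in each $\Pp_i$ exceed $w$.

Put $M=x/h$, so that $\log M=(\frac32+o(1))y_K$. Fix $b\in\Aa_{K-2}(\Ee)$, where $b=1$ if $K=2$, and put $Z=\mathfrak{S}M/(by_K)$. Consider the sum
\begin{equation}\label{eq:double}
\sum_{q\in\Pp_{K-1}}\ \sum_{M/(bq)<q'\le2M/(bq)}\Lambda_w(hbqq'-\nu).
\end{equation}
Since $\log(bq)\le2(y_1+\dots+y_{K-1})<\frac2{15}y_K$, we have $1.3y_K<\log(M/(bq))<1.6y_K$. In particular, every $q'$ that occurs lies in $\Pp_K$. Applying \eqref{eq:sieve} to the inner sum shows that \eqref{eq:double} exceeds $0.4Z$, and that the terms with $q\in\Ee$ contribute less than $0.01Z$.

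For the terms with $q'\in\Ee$, we sum on $q$ first. This prime lies in $(Y,2Y]$ with $Y=M/(bq')$, and there are no terms unless $Y\ge\frac12\mathrm{e}^{y_{K-1}}$. In that case $\log Y\ge(\frac1{16}+o(1))y_K$, and by \eqref{eq:sieve} the sum on $q$ is at most $17Z/q'$. As $\Ee$ is thin, these terms contribute at most $0.17Z$.

Thus the terms of \eqref{eq:double} with $q,q'\notin\Ee$ contribute more than $0.2M/(by_K)$. The sum of $1/b$ over $\Aa_{K-2}(\Ee)$ is at least $2^{-K}$, and so
\[ \sum_{\substack{a\in\Aa_K(\Ee)\\ x<ah\le2x}}\Lambda_w(ah-\nu)\gg_K\frac{x}{HL^{1/10}}. \]
This sum differs from that in \eqref{eq:model} by at most two terms, each $O(L)$. Since $x/H\ge\exp(L^{1/10})$, the claim follows.

Now let $T$ be the number of even $h\in(H,2H]$ for which $ah-\nu$ is not prime for any $a\in\Aa_K(\Ee)$. For these $h$, the quantity $\Lambda(ah-\nu)$ detects only proper prime powers. There are $O(x^{1/2})$ proper prime powers $n\le2x$, and each comes from at most $\tau_2(n+\nu)$ pairs $(a,h)$. Summing \eqref{eq:model} over these $h$ and using Proposition \ref{prop:hughes}(i), we get
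\[ T\cdot\frac{x}{HL}\ll_\alpha\frac{x}{L^{\alpha+2}}+x^{2/3}. \]
Hence $T\ll_\alpha H/L^{\alpha+1}$, which proves the lemma.
\end{proof}

The next lemma requires a much larger multiplier, but it has no exceptions. The sieve argument in its proof is a familiar one; compare \cite[Lemma 2.6]{FLP}.

\begin{lem}\label{lem:every}
There is an absolute constant $\delta\in(0,\frac12)$ with the following property. Let $k$ be large, put $X=k^{1+\delta}$, and let $D$ be any integer in $(k/2,k]$. Then there are at least $X/(4\log k)$ integers $m\in(X,2X]$ such that $Dm-\nu$ is prime and $m$ has no prime factor above $k^{1-\delta}$.
\end{lem}
\begin{proof}
No Dirichlet $L$-function has a zero with real part exceeding $1/2$ \cite[Theorem 1.1]{liu}. Hence, for $t\ge D$, the number of primes $p\le t$ with $p\equiv-\nu\pmod D$ is $\mathrm{li}(t)/\phi(D)+O(t^{1/2}\log t)$; see \cite[Corollary 13.8]{MV}. When $t\asymp DX$, the error term is $O(k^{1+\delta/2}\log k)$. So for large $k$, the number of $m\in(X,2X]$ with $Dm-\nu$ prime is at least
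\[ \frac{D}{\phi(D)}\cdot\frac{X}{3\log k}. \]
If such an $m$ has a prime factor $\ell>k^{1-\delta}$, then $m=s\ell$ with $s<2k^{2\delta}$. For each $s$, the upper bound sieve \cite[Theorem 3.12]{HR} shows that the number of primes $\ell\le2X/s$ with $Ds\ell-\nu$ prime is
\[ \ll\frac{Ds}{\phi(Ds)}\cdot\frac{X}{s(\log k)^2}\le\frac{D}{\phi(D)}\cdot\frac{X}{\phi(s)(\log k)^2}. \]
The sum of this over $s$ is $\ll\delta\frac{D}{\phi(D)}\frac{X}{\log k}$ for large $k$, with an absolute implied constant. The lemma follows on taking $\delta$ small.
\end{proof}

The primes to be set aside come from the following lemma. Qualitative information is all that we need here.

\begin{lem}\label{lem:ratio}
For every positive rational $\rho$ and every $\epsilon>0$, there are disjoint finite sets of primes $U$ and $V$ with
\[ \frac{\Pi(U)}{\Pi(V)}=\rho\qquad\text{and}\qquad\sum_{p\in U\cup V}p^{-1/2}<\epsilon. \]
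\end{lem}
\begin{proof}
Let $\Gamma$ be the set of $\rho$ having such a representation for every $\epsilon>0$. By taking $\epsilon$ small, we can make a representation avoid any given finite set of primes. It follows that $\Gamma$ is a subgroup of the multiplicative group $\Q_{>0}$.

By the Maynard--Tao theorem (\cite{maynard15}; see \cite{maynard16} for general linear forms), there is an absolute constant $t$ such that in any admissible set of $t$ distinct linear forms, some two are simultaneously prime infinitely often. If $b_1,\dots,b_t$ are distinct positive integers, then the forms $b_im-\nu$ are admissible, as one sees by taking $m=0$. Hence $b_i/b_j\in\Gamma$ for some $i\ne j$. Clearing denominators gives the same conclusion for any $t$ distinct positive rationals, and so $\Gamma$ has finite index.

Suppose that a coset $\rho\Gamma$ contains $p+\nu$ for infinitely many $p$. Given $\epsilon$, choose such a $p$ with $p^{-1/2}<\epsilon/2$, represent $\rho/(p+\nu)$ with a sum smaller than $p^{-1/2}$, and adjoin $p$ to $U$. This shows that $\rho\in\Gamma$. Since there are finitely many cosets, $p+\nu\in\Gamma$ for all large $p$.

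Let $g$ be a character of $\Q_{>0}/\Gamma$, viewed as a completely multiplicative function. It takes finitely many values, and $g(p+\nu)=1$ for all large $p$. Apply Proposition \ref{prop:hughes}(ii) with $f=1$ and with $f=g$, subtract, and take real parts. This gives
\[ \sum_{2\le n\le x}\Lambda_w(n)\big(1-\operatorname{Re}g(n+\nu)\big)\ll_g x/L^{1/3}. \]
So only $O_g(x/L^{1/3})$ rough integers $n\in[2,x]$ have $g(n+\nu)\ne1$.

Now fix a prime $q$. The polynomial $(m-\nu)(qm-\nu)$ has at most $\min\{2,\ell-1\}$ roots modulo each prime $\ell$. By the fundamental lemma, the number of $m\le x/(2q)$ with both $m-\nu$ and $qm-\nu$ rough is $\gg_q x/(\log w)^2=x/(\log L)^4$. For large $x$, one of these $m$ must have $g(m)=g(qm)=1$, and so $g(q)=1$. Thus $g$ is trivial, and $\Gamma=\Q_{>0}$.
\end{proof}

We come now to the descent. Call a positive integer $E$ \emph{$k$-small} if
\[ v_q(E)\le\frac{k}{8q}\qquad\text{for every prime }q. \]
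Such an $E$ divides $k!$, and it will record what has been borrowed. Call a set of primes \emph{sparse} if it has at most $2\sqrt t$ elements up to $t$, for every $t\ge1$. The primes no longer available to us will always form a sparse set.

\begin{prop}\label{prop:descent}
Fix an integer $C\ge3000$. There is an integer $k_*=k_*(C)$ for which the following holds. Let $k>k_*$ and $k'=\lfloor k/2\rfloor$. Let $E$ be $k$-small, and let $F$ be sparse. Then there are a $k'$-small integer $E'$ and a set $S$ of at most $k/(2C)$ primes, all at least $k^2$ and none in $F$, with
\begin{equation}\label{eq:descent}
\frac{k!}{E}=\Pi(S)\cdot\frac{k'!}{E'}.
\end{equation}
\end{prop}
\begin{proof}
Write $\lambda=\log k$. Implied constants may depend on $C$, but not on $E$ or $F$. Let $J_1$ and $J_2$ be the sets of integers in $(k/2,3k/4]$ and $(3k/4,k]$. If $q\mid E$, then $k/(8q)\ge1$, and so $J_1$ contains at least $k/(4q)-1\ge v_q(E)$ multiples of $q$. Therefore we can choose a divisor $d_j$ of each $j\in J_1\cup J_2$, with $d_j=j$ for $j\in J_2$, so that
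\[ \prod_{j\in J_1\cup J_2}d_j=\frac{k!}{k'!\,E}. \]

We build $S$ one prime at a time, each prime using up some of the indices $j$. We start with $S=\emptyset$ and $E_1=E_2=1$, and we maintain the identity
\begin{equation}\label{eq:invariant}
\Pi(S)=E_1E_2\prod_{j\text{ used}}d_j.
\end{equation}
At all times $S$ will have at most $k$ elements, each at least $k^2$. Hence
\begin{equation}\label{eq:forbidden}
\#\{p\in F\cup S:p\le t\}\le3\sqrt t\qquad(t\ge1).
\end{equation}

\emph{First stage.} This stage continues as long as each of $J_1$ and $J_2$ has at least $k/\lambda^3$ unused indices. A \emph{block} is a tuple $(j_1,\dots,j_{2C})$ of distinct unused indices, the first $C$ from $J_1$ and the rest from $J_2$. Its \emph{value} is $h=2d_{j_1}\cdots d_{j_{2C}}$, an even integer in $(k^3,2k^{2C}]$. Let
\[ \Ee=\{q>2: v_q(E_1)\ge k/(80q)\}, \]
for the current value of $E_1$. Call $h$ \emph{good} if there is a lacunary $a\le k^{1/2}$, with no prime factor in $\Ee$, for which $p=ah-\nu$ is a prime outside $F\cup S$. A step consists of choosing a block with a good value, adjoining the corresponding $p$ to $S$, marking the indices of the block as used, and multiplying $E_1$ by $2a$. This preserves \eqref{eq:invariant}, and $p\ge k^2$. We must show that a step is always possible.

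There can be at most $\#J_2/C\le k/(3C)$ steps. Since each multiplier $a$ is lacunary, we have for every $Y>1$ that
\[ \sum_{q\in\Ee,\ Y<q\le Y^2}\frac{k}{80q}\le\sum_{q>2,\ Y<q\le Y^2}v_q(E_1)\le\frac{k}{3C}. \]
As $C\ge3000$, the set $\Ee$ is thin.

Cover $(k^3,2k^{2C}]$ by $O(\lambda)$ intervals $(H,2H]$ with $k^3\le H\le2k^{2C}$, and apply Lemma \ref{lem:almostall} to each, with $\alpha=5C^2$. The multipliers that it supplies are at most $k^{1/2}$, and the primes $ah-\nu$ are at most $H^{4/3}$. So an even $h\in(H,2H]$ is good unless it is one of the exceptions in that lemma, or it divides $p+\nu$ for some $p\in F\cup S$ with $p\le H^{4/3}$. By \eqref{eq:forbidden} and the divisor bound, the second possibility accounts for at most $H^{2/3+o(1)}$ integers. Hence at most $2H/\lambda^{5C^2}$ even integers in $(H,2H]$ fail to be good.

For each $d$, at most $k/d$ indices $j$ have $d_j=d$, since these $j$ are multiples of $d$. Summing over the factorizations of $h/2$, we see that
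\begin{equation}\label{eq:multiplicity}
\#\{\text{blocks with value }h\}\le2k^{2C}\,\frac{\tau_{2C}(h)}{h}.
\end{equation}
By Cauchy's inequality and the standard bound $\sum_{h\le2H}\tau_{2C}(h)^2\ll H\lambda^{4C^2}$,
\[ \sum_{\substack{H<h\le2H\\ h\text{ even, not good}}}\frac{\tau_{2C}(h)}{h}\ll\frac1H\left(\frac{H}{\lambda^{5C^2}}\right)^{1/2}\big(H\lambda^{4C^2}\big)^{1/2}=\lambda^{-C^2/2}. \]
So only $O(k^{2C}\lambda^{1-C^2/2})$ blocks have a value that is not good. The total number of blocks is at least $(k/(2\lambda^3))^{2C}$, and $C^2/2-1>6C$. Thus, for large $k$,
\begin{equation}\label{eq:goodblocks}
\#\{\text{blocks with a good value}\}\ge\frac12\left(\frac{k}{2\lambda^3}\right)^{2C},
\end{equation}
and a step is possible.

At the end of the stage we have
\begin{equation}\label{eq:E1}
v_q(E_1)\le\frac{k}{40q}\qquad\text{for every prime }q.
\end{equation}
Indeed, $v_2(E_1)\le k/(3C)$. For odd $q$, the exponent $v_q(E_1)$ increases only when $q\le k^{1/2}$ and $v_q(E_1)<k/(80q)$, and then it increases by $1$.

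\emph{Second stage.} The sizes of $J_1$ and $J_2$ differ by at most $1$, and equally many indices have been used from each. So at most $3k/\lambda^3$ indices remain. We treat these one at a time. Given an unused $j$, choose $i\ge0$ with $D=2^id_j\in(k/2,k]$, and let
\[ \Ee'=\{q: v_q(E_2)\ge k/(80q)\}, \]
for the current value of $E_2$. Among the integers $m$ supplied by Lemma \ref{lem:every}, we choose one with no prime factor in $\Ee'$ and with $p=Dm-\nu\notin F\cup S$. We adjoin $p$ to $S$, mark $j$ as used, and multiply $E_2$ by $2^im$. This preserves \eqref{eq:invariant}. Also, $p\ge k^2$ and $p+\nu\le k^3$.

To see that such an $m$ exists, note that each factor $2^im$ is at most $k^3$, and so has at most $5\lambda$ prime factors, counted with multiplicity. Hence at all times
\[ \sum_{q\in\Ee'}\frac1q\le\frac{80}{k}\sum_qv_q(E_2)\le\frac{80}{k}\cdot\frac{3k}{\lambda^3}\cdot5\lambda=\frac{1200}{\lambda^2}. \]
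So $2\notin\Ee'$, and only $O(X/\lambda^2)$ integers $m\le2X$ have a prime factor in $\Ee'$. By \eqref{eq:forbidden}, the condition $p\notin F\cup S$ excludes a further $O(k^{1+\delta/2})$ values of $m$. Both counts are $o(X/\lambda)$, so a suitable $m$ remains.

In this stage, $v_q(E_2)$ increases only when $q\le k^{1-\delta}$ and $q\notin\Ee'$, and then it increases by at most $5\lambda\le k/(80q)$. So \eqref{eq:E1} holds for $E_2$ as well.

Once every index is used, put $E'=E_1E_2$. Then \eqref{eq:invariant} becomes \eqref{eq:descent}. We have $v_q(E')\le k/(20q)\le k'/(8q)$ for every $q$, and $\#S\le k/(3C)+3k/\lambda^3\le k/(2C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $C\ge3000$, and let $k_*$ be as in Proposition \ref{prop:descent}. Applying Lemma \ref{lem:ratio} successively to $R=1,2,\dots,k_*!$, choose finite sets of primes $U_R$ and $V_R$ with
\[ \Pi(U_R)=R\cdot\Pi(V_R). \]
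We may arrange that all of these sets are pairwise disjoint, and that their union $F_0$ satisfies $\sum_{p\in F_0}p^{-1/2}\le1$. In particular, $F_0$ has at most $\sqrt t$ elements up to $t$. Let $V$ be the union of the sets $V_R$, and put $W=\Pi(V)$. None of these choices depends on $k$.

Let $k>k_*$ be so large that $W$ is $k$-small. Put $k_0=k$ and $k_{i+1}=\lfloor k_i/2\rfloor$, and let $r$ be the least index with $k_r\le k_*$. Starting from $W_0=W$, apply Proposition \ref{prop:descent} for $i=0,1,\dots,r-1$, with $k_i$, $W_i$, $F_i$ in place of $k$, $E$, $F$. This gives a set $S_i$ and a $k_{i+1}$-small integer $W_{i+1}$, and we put $F_{i+1}=F_i\cup S_i$. Each $F_i$ is sparse, as required. For $S_i$ meets $[1,t]$ only if $k_i\le\sqrt t$, and the sum of $k_i/(2C)$ over such $i$ is at most $\sqrt t/C$.

The sets $S_i$ are disjoint from one another and from $F_0$. If $S$ is their union, then \eqref{eq:descent} gives
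\begin{equation}\label{eq:final}
\frac{k!}{W}=\Pi(S)\cdot R,\qquad\text{where }R=\frac{k_r!}{W_r}.
\end{equation}
As $W_r$ is $k_r$-small, $R$ is a positive integer not exceeding $k_*!$. Exchanging $V_R$ for $U_R$ in $V$ multiplies $\Pi(V)$ by $R$, and so
\begin{equation}\label{eq:solution}
k!=\Pi\big(S\cup(V\setminus V_R)\cup U_R\big).
\end{equation}
The cases $\nu=1$ and $\nu=-1$ are the two assertions of the theorem.
\end{proof}

\begin{rmk}
Fix a positive rational $\rho$, and choose the sets $U_R$ and $V_R$ with $\Pi(U_R)=\rho R\cdot\Pi(V_R)$ instead. Then the right side of \eqref{eq:solution} equals $\rho\cdot k!$. So Theorem \ref{thm:main} holds with $\rho\cdot k!$ in place of $k!$, once $k$ is large in terms of $\rho$. The argument of the next section applies equally to these numbers.
\end{rmk}

\section{From one solution to many}\label{sec:count}
To prove Theorem \ref{thm:count}, we make the choices of \S\ref{sec:main} at random and show that no single outcome is likely. Fix an integer $C\ge3000$ with $4/C<\epsilon$. At each step of the first stage of Proposition \ref{prop:descent}, choose the block uniformly from those with a good value, and take the least admissible $a$. Make all other choices by some fixed rule.

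We claim that at any step of the proposition, whatever has happened before, and for every prime $p$,
\begin{equation}\label{eq:probability}
\operatorname{Prob}(\text{the next prime chosen is }p)\le\frac{k^3}{p+\nu}.
\end{equation}
In the second stage this is trivial, since only primes with $p+\nu\le k^3$ are chosen. In the first stage, $p$ can arise only from a block whose value is $h=(p+\nu)/a$ for some $a\le k^{1/2}$. By \eqref{eq:multiplicity} and \eqref{eq:goodblocks}, the probability of any one such value is at most
\[ 4(2\lambda^3)^{2C}\,\frac{\tau_{2C}(h)}{h}\le\frac{k}{h}\le\frac{k^{3/2}}{p+\nu}. \]
Here we used $h\le2k^{2C}$ and the divisor bound, enlarging $k_*$ if necessary. Summing over $a$ proves \eqref{eq:probability}.

Now carry out the whole construction in the proof of Theorem \ref{thm:main}. It produces the elements of $S$ one after another, and there are at most $\sum_ik_i/(2C)\le k/C$ of them. Since each $k_i\le k$, the bound \eqref{eq:probability} holds throughout with the initial value of $k$. So a given sequence $p_1,\dots,p_s$ is produced with probability at most $k^{3s}/\prod_{i\le s}(p_i+\nu)$. A set of $s\le k/C$ primes has at most $k^s$ orderings, and \eqref{eq:final} shows that $\Pi(S)\ge k!/(W\cdot k_*!)$. Hence any given set occurs as $S$ with probability at most
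\[ \frac{W\cdot k_*!\cdot k^{4k/C}}{k!}. \]
The probabilities sum to $1$, and $W$ and $k_*$ do not depend on $k$. So at least $(k!)^{1-4/C+o(1)}$ different sets $S$ occur. These give different solutions \eqref{eq:solution}, because $S$ is recovered from the set on the right of \eqref{eq:solution} by deleting the primes of $F_0$. Since $4/C<\epsilon$, Theorem \ref{thm:count} follows.

\section{A related problem}\label{sec:other}
Is $\operatorname{lcm}[1,2,\dots,k]$ a value of $\sigma$ for all large $k$, or even for infinitely many $k$? Our construction relies on the abundance of small primes in $k!$, which lets us use many shifted primes, each of size $k^{O(1)}$. The least common multiple contains only $O(\log k)$ factors of $2$. A squarefree solution would therefore have $O(\log k)$ prime factors, and one of them would be a prime $p$ with $\log p\gg k/\log k$ and with no prime factor of $p+1$ exceeding $k$. We do not know how to produce shifted primes that are this smooth.

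\end{document}
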